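\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb C}

\begin{document}

\title{Matchable numbers and a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer $n$ is matchable if its divisors can be paired off with $1,2,\dots,\tau(n)$ so that each pair is coprime. McNew and Pomerance proved that all squarefree numbers are matchable and that the matchable numbers have density $\prod_p(1-p^{-p})$. We give a short proof in which the matching comes from comparing two bases of one algebra. One basis is indexed by the divisors of $n$, the other by consecutive integers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coprime matching} between two finite sets of integers is a bijection that pairs each number with one relatively prime to it. The classical case concerns intervals. Pomerance and Selfridge \cite{PS} settled a conjecture of Newman by matching $\{1,\dots,N\}$ with an arbitrary block of $N$ consecutive integers, and more general pairs of intervals are treated in \cite{BP,P}.

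Recam\'an \cite{Re} asked about the set $D(n)$ of positive divisors of $n$. With $\tau(n)=|D(n)|$, the number $n$ is called \emph{matchable} if $D(n)$ has a coprime matching with $\{1,\dots,\tau(n)\}$. For instance, $12$ is not matchable: it has only two odd divisors to offer to $2$, $4$ and $6$. The trouble is the factor $2^2$, and any factor $p^p$ causes a similar shortage once $\tau(n)$ is large. (The letter $p$ always denotes a prime, and $v_p(n)$ is its exponent in $n$.) Following \cite{MP}, we call $n$ an \emph{M-number} if $v_p(n)<p$ for all $p$, and we put
\[
\alpha=\prod_p\left(1-p^{-p}\right).
\]

The main theorem of McNew and Pomerance \cite{MP} states that \emph{every squarefree number is matchable, and the matchable numbers have asymptotic density $\alpha$}. Their proof checks Hall's condition by sieve estimates and a case analysis, with computer tables for numbers having at most $44$ prime factors.

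Alekseyev and Beyer de Ryke \cite{AB} then found a much shorter argument, which is the closest to ours. It shows that every M-number is matchable, as K\"onig and Alekseyev had conjectured, and it leads them to an exact description of the matchable numbers. For an interval, their Lemma 2.1 starts from the matrix with entries $\prod_{p\mid n}(\zeta_p^{\,j}-1)^{v_p(d)}$, where $\zeta_p$ is a primitive $p$th root of unity. The work lies in proving this matrix invertible. They expand its entries by the binomial theorem, factor it as a Vandermonde matrix times a second matrix, show that the latter is triangular with nonzero diagonal, and show that the Vandermonde nodes are distinct. A nonzero term of the determinant is then a coprime matching.

In this paper we keep that last step and dispense with the calculation before it. Our matrix is invertible because it is a change of basis, and its entries never have to be computed. The starting point is the one easy case, recorded in \cite[Section 1]{MP}. If $v_p(n)=p-1$ for every $p\mid n$, then by the Chinese remainder theorem
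\begin{equation}\label{eq:crt}
j\longmapsto\prod_{p\mid n}p^{\,j\bmod p}
\end{equation}
is a coprime matching. For other M-numbers the exponents in \eqref{eq:crt} may be too large. We replace each prime $p$ by a variable, and lower its exponent by reducing modulo a factor of $X^p-1$.

The algebra we use is standard. The passage from a nonzero determinant to a matching goes back to Frobenius and K\H{o}nig; see also Edmonds \cite{E}. Coding theorists will recognize two further facts: a product of cyclic codes of coprime lengths is cyclic \cite{BW}, and a word in a cyclic code of dimension $N$ is determined by any $N$ consecutive symbols. The proofs below do not depend on any of the papers cited.

\section{Preliminary results}

We first deal with the numbers that are not M-numbers. This is the easy half of the problem, and we follow \cite[Section 2]{MP}, except that the only fact we need on the distribution of primes is the divergence of $\sum 1/p$.

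\begin{proposition}\label{prop:obstruction}
If $n$ is matchable and $p^p\mid n$, then $\tau(n)<p^2$.
\end{proposition}

\begin{proof}
Let $N=\tau(n)$. The multiples of $p$ in $[1,N]$ are matched with divisors prime to $p$, so
\[
\frac{N-p+1}{p}\le\left\lfloor\frac Np\right\rfloor\le\frac{N}{v_p(n)+1}\le\frac N{p+1}.
\]
This gives $N\le p^2-1$.
\end{proof}

\begin{corollary}\label{cor:bounds}
The {\rm M}-numbers have density $\alpha$, and the matchable numbers have upper density at most $\alpha$.
\end{corollary}

\begin{proof}
Fix a positive integer $y$, and let $S_y$ be the set of positive integers divisible by no $p^p$ with $p\le y$. Its density is $\prod_{p\le y}(1-p^{-p})$, which tends to $\alpha$ as $y\to\infty$. It contains the M-numbers, and at most $x\sum_{p>y}p^{-p}$ other integers up to $x$. The first claim follows.

By Proposition \ref{prop:obstruction}, a matchable number outside $S_y$ has fewer than $y^2$ distinct prime factors. So for the second claim it is enough to see that such integers have density $0$. Given $\varepsilon>0$, choose $y^2$ disjoint finite sets of primes, each satisfying $\prod(1-1/p)<\varepsilon$. An integer with fewer than $y^2$ distinct prime factors is coprime to all the primes in one of these sets. Hence these integers have upper density at most $y^2\varepsilon$, and $\varepsilon$ is arbitrary.
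\end{proof}

It remains to match the M-numbers.

\section{M-numbers}

\begin{theorem}\label{thm:M}
If $n$ is an {\rm M}-number and $I$ is a set of $\tau(n)$ consecutive integers, then there is a coprime matching $\psi\colon I\to D(n)$.
\end{theorem}

\begin{proof}
Let $N=\tau(n)$. For each $p\mid n$ we have $v_p(n)+1\le p$, so $X^p-1$ has a monic factor $g_p\in\C[X]$ of degree $v_p(n)+1$. Take one variable $X_p$ for each $p\mid n$, and work in the algebra
\[
A=\C[X_p:p\mid n]\big/\bigl(g_p(X_p):p\mid n\bigr).
\]
Adjoining the variables one at a time and using division with remainder by the monic $g_p$, we see that the monomials
\[
m_d=\prod_{p\mid n}X_p^{v_p(d)}\qquad(d\mid n)
\]
form a basis of $A$ over $\C$. In particular, $\dim A=N$.

Let $t=\prod_{p\mid n}X_p$. Since $X_p^p=1$ in $A$, the element $t$ is a unit, and for every integer $j$,
\begin{equation}\label{eq:power}
t^j=\prod_{p\mid n}X_p^{\,j\bmod p}.
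\end{equation}
By the Chinese remainder theorem, each $m_d$ equals $t^j$ for some $j\ge0$. So $A=\C[t]$, the minimal polynomial of $t$ has degree $N$, and $1,t,\dots,t^{N-1}$ is a basis of $A$. Multiplying by a power of the unit $t$, we find that the elements $t^j$ with $j\in I$ also form a basis.

Now express this basis in terms of the first one:
\[
t^j=\sum_{d\mid n}c_{j,d}\,m_d\qquad(j\in I).
\]
This is done by reducing each factor of \eqref{eq:power} modulo its own $g_p$ and multiplying out. If $p\mid j$, then the variable $X_p$ never appears. Hence $c_{j,d}=0$ unless $j$ and $d$ are coprime. As a change of basis, the matrix $(c_{j,d})$ has nonzero determinant, so some term in the expansion of that determinant is nonzero. That is, there is a bijection $\psi\colon I\to D(n)$ with $c_{j,\psi(j)}\ne0$ for all $j\in I$. This is a coprime matching.
\end{proof}

Squarefree numbers are M-numbers. So Theorem \ref{thm:M} with $I=\{1,\dots,\tau(n)\}$, together with Corollary \ref{cor:bounds}, gives the theorem of McNew and Pomerance.

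\begin{corollary}\label{cor:main}
All {\rm M}-numbers, and in particular all squarefree numbers, are matchable. The asymptotic density of the matchable numbers exists and equals $\alpha$.
\end{corollary}

As an illustration, take $n=6$, with $g_2=X^2-1$ and $g_3=X^2+X+1$. Then
\[
t=m_6,\qquad t^2=-m_1-m_3,\qquad t^3=m_2,\qquad t^4=m_3,
\]
and $1,2,3,4$ are matched with $6,1,2,3$, respectively.

The proof gives a little more than coprimality. If $p\mid n$ and $(j\bmod p)\le v_p(n)$, then the corresponding factor of \eqref{eq:power} needs no reduction, and so $v_p(\psi(j))=j\bmod p$. Thus $\psi$ follows the recipe \eqref{eq:crt} at every prime where that recipe gives an admissible exponent.

One can also see how the argument is related to \cite{AB}. If $g_p$ has the roots $1,\zeta_p,\dots,\zeta_p^{v_p(n)}$, then evaluating $1,t,\dots,t^{N-1}$ at the common zeros of the $g_p(X_p)$ produces their Vandermonde matrix. Evaluation hides the zero entries, which then have to be recovered by column operations. In the basis $(m_d)$ they are present from the start.

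\section{Strongly matchable numbers}

In \cite{MP}, a number $n$ is called \emph{strongly matchable} if $D(n)$ has a coprime matching with every progression $a+bj$, $0\le j<\tau(n)$, where $b\ge1$ and $\gcd(a,b)=1$. The following statement was conjectured in \cite{MP}, where the ``only if'' part was shown, and it was proved in \cite[Theorem 1.2]{AB}. It too follows from Theorem \ref{thm:M}.

\begin{corollary}
The strongly matchable numbers are exactly the {\rm M}-numbers.
\end{corollary}

\begin{proof}
Let $N=\tau(n)$. If $p^p\mid n$, then $\{p,p+1,\dots,p+N-1\}$ contains at least $N/p$ multiples of $p$, while at most $N/(p+1)$ divisors of $n$ are prime to $p$. So $n$ is not strongly matchable.

Now let $n$ be an M-number and let $\gcd(a,b)=1$. Choose an integer $c$ with $bc\equiv a\pmod p$ for every $p$ that divides $n$ but not $b$. A prime dividing both $n$ and $a+bj$ cannot divide $b$, so it divides $c+j$. Hence a divisor of $n$ that is coprime to $c+j$ is also coprime to $a+bj$, and it suffices to apply Theorem \ref{thm:M} to $I=\{c,c+1,\dots,c+N-1\}$.
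\end{proof}

\end{document}
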